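\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,bm,cite}
\usepackage[margin=1in]{geometry}

\title{The Capacity Region of User Cooperation\\ over Strong Inter-User Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\Box$}\par\medskip}
\newcommand{\Cf}{\mathsf{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\RB}{\mathcal{R}_{\mathrm{BM}}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\pb}{\bar{p}}
\newcommand{\muv}{\bm{\mu}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We determine the capacity region of the two user Gaussian multiple access channel with user cooperation, with and without fading, when the links between the users are sufficiently stronger than their links to the receiver. In this regime, block Markov superposition coding with power control is exactly optimal. Without fading, it is enough that each cooperation link have four times the SNR of the better direct link, while the scheme is strictly suboptimal if either cooperation link has less SNR than the two direct links together. With fading, we give an explicit sufficient condition. We also show that if the direct gains are bounded above and away from zero, then the cooperation links may fade according to any law, provided that their path gain is large. The converse rests on an information inequality that holds however the transmitted signals depend on the noise of the cooperation links.
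\end{abstract}

\noindent{\em Index terms:} Capacity region, fading, multiple access channel, power control, reverse hypercontractivity, user cooperation.

\section{Introduction}

Wireless users that share a receiver also overhear one another. They can use what they hear to agree on a common signal and transmit it coherently. Many ways of doing so are available: a user may decode its partner's message, quantize or amplify what it hears, or engage in many rounds of interaction. The basic question is which of these is best, that is, what the capacity region of the system is.

The problem goes back to the relay channel of Cover and El Gamal \cite{CE} and the multiple access channel (MAC) with generalized feedback of Carleial \cite{Carleial}. For the latter, Willems, van der Meulen and Schalkwijk \cite{WMS} obtained an achievable region by block Markov superposition coding and backward decoding. Capacity results were found for idealized forms of cooperation, such as physically degraded relaying \cite{CE}, conferencing over separate noiseless links \cite{Willems}, and noiseless feedback of the output of a Gaussian MAC \cite{Ozarow}.

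Sendonaris, Erkip and Aazhang \cite{SEA} applied the scheme of \cite{WMS} to the fading Gaussian MAC in which each user hears the other in independent noise. Kaya and Ulukus \cite{KU} added channel state information at the transmitters and optimized the powers. They showed that when the cooperation links are better than the direct links, no power should be spent on direct messages, and the remaining optimization is concave. Both papers concern achievable rates only.

On the converse side, Tandon and Ulukus \cite{TU} used the dependence balance idea of Hekstra and Willems \cite{HW} to improve on the cut-set bound for this channel, and Tuninetti \cite{Tuninetti} found its capacity region within a constant gap. These outer bounds let the receiver and the partner pool their observations at no cost. They therefore contain the sum of the direct and cooperation gains where the achievable region contains the cooperation gain alone. For related relay models, the cut-set bound can be met when unknown phases rule out coherent combining \cite{KGG}. To our knowledge, the literature does not give the capacity region of the channel of \cite{SEA,KU} for any choice of nonzero gains.

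There has also been progress on the cost of such pooling in the relay channel. Wu, Barnes and \"Ozg\"ur \cite{WBO} studied a relay with a digital link to the receiver. Liu and \"Ozg\"ur \cite{LO} treated the same model by reverse hypercontractivity, following a method of Liu, van Handel and Verd\'u \cite{LHV}. El Gamal, Gohari and Nair \cite{EGN} strengthened the cut-set bound for general relay channels. They compare what the receiver and the relay learn about the message, and subtract the forwarded noise from the multiple access cut. All of these relay bounds use the fact that the source codeword is a function of the message alone. This fails for cooperating users, since each signal depends on the noise at both users through the two-way link.

In this paper, we prove that the region of \cite{SEA,KU} is the capacity region when the cooperation links are strong. The precise conditions are in Propositions~\ref{p:cap} and~\ref{p:fade} for fading channels, and in Proposition~\ref{p:static} for fixed gains, where a margin of about 6~dB suffices at every SNR. We first show that a user can exceed the rate of its cooperation link only by paying in sum rate, at a fixed exchange rate. We then show that, when the links are strong, it is cheaper to buy the same rate with transmit power. We take the accounting of forwarded noise from \cite{WBO,EGN}, the use of reverse hypercontractivity from \cite{LO,LHV}, and the conditional independence of the inputs from \cite{TU}. The new ingredient is Proposition~\ref{p:ineq}, which compares two Gaussian receivers when the signal may depend arbitrarily on the noise of the better one.

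\section{System Model}

We use the model of \cite{KU}, with the noise powers normalized to one:
\begin{align}
Y_0&=\sqrt{s_{10}}X_1+\sqrt{s_{20}}X_2+Z_0,\\
Y_1&=\sqrt{s_{21}}X_2+Z_1,\\
Y_2&=\sqrt{s_{12}}X_1+Z_2.
\end{align}
Node $0$ is the receiver. All signals are real, and the noises are independent, white and standard Gaussian. The state $\hv=(s_{10},s_{20},s_{12},s_{21})$ is i.i.d.\ over time, independent of the noises, and known to all nodes. No gain is almost surely zero, and each gain $s$ satisfies $E[\log(1+s)]<\infty$. A constant state is allowed. Throughout, $(i,j)$ stands for $(1,2)$ or $(2,1)$, logarithms are natural, and $\Cf(x)=\frac12\log(1+x)$.

The messages $M_1,M_2$ are independent and uniform. Let $\Omega$ consist of the whole state sequence and any randomness shared by the nodes. It is independent of the messages and the noises. At time $k\le n$, user $i$ sends a function $X_{ik}$ of $(M_i,Y_i^{k-1},\Omega)$, subject to
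\[
\frac1n\sum_{k=1}^n E[X_{ik}^2]\le\pb_i,
\]
where $\pb_i>0$. The receiver decodes both messages from $(Y_0^n,\Omega)$. The capacity region $\CC$ is the closure of the set of rate pairs for which the average error probability can be driven to zero. Access to all of $\Omega$ only strengthens the converse, since block Markov coding needs just the current state.

In block Markov superposition coding, user $i$ divides its power $p_i(\hv)$ into three parts: $p_{i0}$ for a direct message, $p_{ij}$ for a message decoded by its partner, and $p_{U_i}$ for the common signal. By \cite{WMS,SEA} and \cite[Eqs.~(6)--(8)]{KU}, where the factor $\frac12$ is omitted, the pairs satisfying
\begin{align}
R_i&<E\Big[\Cf\Big(\frac{s_{ij}p_{ij}}{1+s_{ij}p_{i0}}\Big)+\Cf(s_{i0}p_{i0})\Big],\qquad i=1,2,\label{bm1}\\
R_1+R_2&<E\big[\Cf\big(s_{10}p_1+s_{20}p_2+2\sqrt{s_{10}s_{20}p_{U_1}p_{U_2}}\big)\big],\label{bm2}\\
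R_1+R_2&<E\Big[\Cf\Big(\frac{s_{12}p_{12}}{1+s_{12}p_{10}}\Big)+\Cf\Big(\frac{s_{21}p_{21}}{1+s_{21}p_{20}}\Big)+\Cf(s_{10}p_{10}+s_{20}p_{20})\Big]\label{bm3}
\end{align}
are achievable whenever $E[p_i]\le\pb_i$. We write $\RB$ for the closed convex hull of these pairs.

We will mostly take $p_{10}=p_{20}=0$. An {\em allocation} is a vector $\pv=(p_{12},p_{U_1},p_{21},p_{U_2})$ of non-negative integrable functions of $\hv$. It is a {\em policy} if $E[p_i]\le\pb_i$ for $i=1,2$, where $p_i=p_{ij}+p_{U_i}$. Define
\begin{align}
Q&=s_{10}p_{12}+s_{20}p_{21}+\big(\sqrt{s_{10}p_{U_1}}+\sqrt{s_{20}p_{U_2}}\big)^2,\label{Q}\\
I_0(\pv)&=E[\Cf(Q)],\qquad I_i(\pv)=E[\Cf(s_{ij}p_{ij})].
\end{align}
These three functionals are finite and concave. Let $\RR$ be the closure of the set of non-negative pairs that satisfy
\begin{equation}\label{region}
R_1\le I_1(\pv),\qquad R_2\le I_2(\pv),\qquad R_1+R_2\le I_0(\pv)
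\end{equation}
for some policy $\pv$. Then $\RR$ is convex and $\RR\subseteq\RB\subseteq\CC$. Our goal is to show that $\CC\subseteq\RR$.

\section{The Cost of Forwarding Noise and an Outer Bound}

Suppose that user 2 hears user 1 better than the receiver does. It can then build a cleaner copy of the receiver's signal, and one might expect it to decode whatever the receiver decodes. This is false in general, because user 2 can pass its own noisy observation on to the receiver. The following inequality bounds the gain from doing so by the amount of noise that is passed on.

\begin{proposition}\label{p:ineq}
Let $M$ take finitely many values, and let $G$ be a standard Gaussian vector in $\mathbb{R}^n$ independent of $M$. Let $S$ be a random vector in $\mathbb{R}^n$ with arbitrary dependence on $(M,G)$. Let $Z,Z'$ be standard Gaussian vectors independent of $(M,G,S)$. If $t,\sigma>0$ and $t^2+\sigma^2<1$, then
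\begin{equation}\label{ineq}
I(M;S+Z)\le I(M;S+tG)+\frac{t^2}{1-\sigma^2-t^2}\,I(G;S+\sigma Z'\mid M).
\end{equation}
\end{proposition}

\begin{Proof}
Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^n$, and let $N$ denote a standard Gaussian vector independent of everything else. For $0<\tau<1$, put $O_\tau f(z)=E[f(\tau z+\sqrt{1-\tau^2}N)]$. Borell's reverse hypercontractive inequality \cite{Borell} (see also \cite{LO}) states that, for every measurable $f\ge0$,
\begin{equation}\label{borell}
\int\log(O_\tau f)\,d\gamma\ \ge\ \frac1q\log\int f^{q}\,d\gamma,\qquad q=1-\tau^2 .
\end{equation}
Let $K(z,x)$ be the density at $z$ of $\mathcal{N}(\tau x,(1-\tau^2)\mathbf{I})$ with respect to $\gamma$. This kernel is symmetric, so $O_\tau f(z)=\int K(z,x)f(x)\,\gamma(dx)$.

We may assume that the last term in (\ref{ineq}) is finite, and that every value $m$ of $M$ has probability $P(m)>0$. Put $b=\sqrt{1-\sigma^2}$ and $\tau=t/b<1$. With a further independent standard Gaussian vector $Z''$, define
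\[
W=S+tG,\qquad V=S+\sigma Z',\qquad Y=V+bZ''.
\]
Then $(M,Y)$ has the law of $(M,S+Z)$. Define also
\[
L(m,w)=\frac{P(m)}{P(m\mid W=w)},\qquad \psi(m,y)=\frac{P(m\mid Y=y)}{P(m)},
\]
and
\[
\Lambda=E\big[L(M,W)K(Z'',G)\ \big|\ M,V,Z''\big].
\]
We bound $E[\log\Lambda]$ from both sides.

Weighting the probability measure by $K(Z'',G)$ leaves the law of $(M,G,S,Z')$ unchanged, and turns $Z''$ into $\tau G+\sqrt{1-\tau^2}N$. It therefore turns $Y$ into $W$ plus an independent Gaussian vector of variance $\sigma^2+b^2-t^2=1-t^2$. Since $Y$ is a function of $(V,Z'')$,
\begin{align*}
E[\Lambda\,\psi(M,Y)]&=E\big[L(M,W)\,\psi\big(M,W+\sqrt{1-t^2}N\big)\big]\\
&\le E\Big[\sum_mP(m)\,\psi\big(m,W+\sqrt{1-t^2}N\big)\Big]=1 .
\end{align*}
The inequality follows by averaging over $M$ given $W$. As $E[\log\psi(M,Y)]=I(M;Y)$, Jensen's inequality gives
\begin{equation}\label{up}
E[\log\Lambda]\le-I(M;Y).
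\end{equation}

Now fix the value of $(M,V)$. Let $r$ be the conditional density of $G$ with respect to $\gamma$, and let $\ell(x)=E[L(M,W)\mid M,V,G=x]$. Since $Z''$ is independent of $(M,V,G,W)$, we have $\Lambda=O_\tau(r\ell)(Z'')$. By (\ref{borell}) and Jensen's inequality,
\begin{align*}
E[\log\Lambda\mid M,V]&\ge\frac1q\log E\big[r(G)^{q-1}\ell(G)^q\ \big|\ M,V\big]\\
&\ge E[\log\ell(G)\mid M,V]-\frac{1-q}{q}\,E[\log r(G)\mid M,V].
\end{align*}
We average this over $(M,V)$. We have $E[\log\ell(G)]\ge E[\log L(M,W)]=-I(M;W)$, and $E[\log r(G)]=I(G;M,V)=I(G;V\mid M)$. Finally, $(1-q)/q=t^2/(1-\sigma^2-t^2)$. Comparison with (\ref{up}) proves (\ref{ineq}).
\end{Proof}

Two features of this result matter in what follows. First, it assumes nothing about how $S$ is produced, so it covers any amount of interaction between the users. Second, the penalty is linear in the noise information that survives further Gaussian noise, and this can be compared with what the receiver actually learns.

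For $\kappa>1$, define
\begin{equation}\label{eps}
\eps=\frac{4\kappa}{(\kappa-1)^2},\qquad \tilde s_{ij}=\max\{s_{ij},\kappa s_{i0}\},\qquad \tilde I_i(\pv)=E[\Cf(\tilde s_{ij}p_{ij})].
\end{equation}

\begin{proposition}\label{p:outer}
For every fading law and every $\kappa>1$, the region $\CC$ is contained in the closure of the set of non-negative pairs that satisfy, for some policy $\pv$,
\begin{equation}\label{outer}
R_1+R_2+\frac1\eps\Big[\big(R_1-\tilde I_1(\pv)\big)^++\big(R_2-\tilde I_2(\pv)\big)^+\Big]\le I_0(\pv).
\end{equation}
\end{proposition}

\begin{Proof}
A user that hears its partner with gain $\tilde s_{ij}$ can imitate the gain $s_{ij}$ by scaling its observation and adding noise, and this noise can be made part of $\Omega$. It is therefore enough to treat the case $s_{ij}\ge\kappa s_{i0}$, in which $\tilde I_i=I_i$.

Fix a code of length $n$, and let $M=(M_1,M_2)$. In this proof, signals without a time index are vectors of length $n$. Put $S=Y_0-Z_0$. Since the users do not observe $Y_0$, the vector $S$ is a function of $(M,\Omega,Z_1,Z_2)$, which is independent of $Z_0$. Let $t=\kappa^{-1/2}$ and $\sigma^2=(1-t^2)/2$. Let $N_1,N_2,Z'$ be new independent standard Gaussian vectors, and let $V=S+\sigma Z'$.

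{\em Step 1: comparing the receiver with a partner.} Let $t_k=\sqrt{s_{10,k}/s_{12,k}}\le t$, with $t_k=0$ if $s_{12,k}=0$. User 2 can form
\[
W_k=t_kY_{2k}+\sqrt{s_{20,k}}X_{2k}+\sqrt{t^2-t_k^2}\,N_{2k}=S_k+tG_{2k},
\]
where $tG_{2k}=t_kZ_{2k}+\sqrt{t^2-t_k^2}\,N_{2k}$. Define $G_1$ in the same way from $(Z_1,N_1)$, with the users interchanged. Given $(M,\Omega)$, the vectors $G_1$ and $G_2$ are independent and standard Gaussian. Put
\[
a_i=\frac{\sigma^2}{n}I(G_j;V\mid M,\Omega).
\]
Apply Proposition~\ref{p:ineq} to $(M_1,G_2,S)$, conditionally on $(M_2,\Omega)$. The coefficient in (\ref{ineq}) equals $\eps\sigma^2$. Moreover, $W$ is a function of $(Y_2,M_2,\Omega)$ and the independent noise $N_2$. Thus, and by symmetry,
\begin{equation}\label{s1}
I(M_i;Y_0\mid M_j,\Omega)\le I(M_i;Y_j\mid M_j,\Omega)+n\eps a_i,\qquad i=1,2 .
\end{equation}

{\em Step 2: charging the forwarded noise to the sum rate.} For an input of finite power, the mutual information across a Gaussian channel is a concave function of the SNR that vanishes at zero. Indeed, its derivative is half the minimum mean square error \cite{GSV}, which is non-increasing. Hence $\sigma^2I(S;V\mid M,\Omega)\le I(S;Y_0\mid M,\Omega)$. Using the independence of $G_1$ and $G_2$, and then data processing,
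\begin{align}
n(a_1+a_2)&\le\sigma^2I(G_1,G_2;V\mid M,\Omega)\le\sigma^2I(S;V\mid M,\Omega)\nonumber\\
&\le I(S;Y_0\mid M,\Omega)=I(S;Y_0\mid\Omega)-I(M;Y_0\mid\Omega).\label{s2}
\end{align}

{\em Step 3: identifying the policy.} Let $T_k=(\Omega,Y_1^{k-1},Y_2^{k-1})$. Given $\Omega$, the likelihood of $(Y_1^{k-1},Y_2^{k-1})$ is the product of a factor that does not involve $M_2$ and a factor that does not involve $M_1$. The messages are therefore independent given $T_k$, and so are $X_{1k}$ and $X_{2k}$. Let $\hat X_{ik}=E[X_{ik}\mid T_k]$ and $v_{ik}=\mathrm{Var}(X_{ik}\mid T_k)$, and define
\[
p_{ij}(\hv)=\frac1n\sum_kE[v_{ik}\mid\hv_k=\hv],\qquad
p_{U_i}(\hv)=\frac1n\sum_kE[\hat X_{ik}^2\mid\hv_k=\hv].
\]
By the power constraints, this is a policy. Given $(M_2,T_k)$, the output $Y_{1k}$ is a constant plus fresh noise, and $X_{1k}$ has variance $v_{1k}$. The Gaussian maximum entropy bound and Jensen's inequality give
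\begin{align}
I(M_1;Y_2\mid M_2,\Omega)&\le I(M_1;Y_1,Y_2\mid M_2,\Omega)=\sum_kI(M_1;Y_{2k}\mid M_2,T_k)\nonumber\\
&\le\sum_kE[\Cf(s_{12,k}v_{1k})]\le nI_1(\pv),\label{s3}
\end{align}
and likewise for user 2. Also, $E[X_{1k}X_{2k}\mid T_k]=\hat X_{1k}\hat X_{2k}$. The Cauchy--Schwarz inequality then shows that $\frac1n\sum_kE[S_k^2\mid\hv_k=\hv]\le Q(\hv)$, with $Q$ as in (\ref{Q}). Consequently,
\begin{equation}\label{s4}
I(S;Y_0\mid\Omega)\le\sum_kE\big[\Cf\big(E[S_k^2\mid\Omega]\big)\big]\le nI_0(\pv).
\end{equation}

Now take a sequence of codes with rates $(R_1,R_2)$ and vanishing error probability. By Fano's inequality, there are $\delta_n\to0$ such that the numbers $r_i=(R_i-\delta_n)^+$ satisfy $nr_i\le I(M_i;Y_0\mid M_j,\Omega)$ and $n(r_1+r_2)\le I(M;Y_0\mid\Omega)$. From (\ref{s1})--(\ref{s4}),
\[
r_i\le I_i(\pv)+\eps a_i,\qquad r_1+r_2\le I_0(\pv)-a_1-a_2 .
\]
Thus $(r_1,r_2)$ satisfies (\ref{outer}), and it tends to $(R_1,R_2)$.
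\end{Proof}

When $s_{ij}\ge\kappa s_{i0}$, the bound (\ref{outer}) involves exactly the same three functionals as the achievable region (\ref{region}). The only difference is that a user may exceed $I_i(\pv)$, at a price of $1/\eps$ nats of sum rate for each nat of excess.

\section{The Capacity Region via Power Reallocation}

A user can also raise $I_i(\pv)$ by moving power from $p_{U_i}$ to $p_{ij}$, which sacrifices some coherent gain. We now show that, over strong links, this is always the cheaper option.

\begin{proposition}\label{p:cap}
Suppose that $s_{12}\ge\kappa s_{10}$ and $s_{21}\ge\kappa s_{20}$ almost surely for some $\kappa>1$, and let $\eps$ be as in (\ref{eps}). Let $\bar C$ be an upper bound on $I_0(\pv)$ over all policies. If some policy $\pv^\circ$ satisfies
\begin{equation}\label{cond}
\min\{I_1(\pv^\circ),I_2(\pv^\circ)\}\ge\bar C+\eps\big(\bar C-I_0(\pv^\circ)\big),
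\end{equation}
then $\CC=\RB=\RR$.
\end{proposition}

\begin{Proof}
Let $(R_1,R_2)$ and $\pv$ satisfy (\ref{outer}), and let $\Delta=\max_i(R_i-I_i(\pv))^+$. If $\Delta=0$, then (\ref{region}) holds. Otherwise, put
\[
d=\eps\big(\bar C-I_0(\pv^\circ)\big),\qquad \delta=\frac{\Delta}{\Delta+d},\qquad \pv'=(1-\delta)\pv+\delta\pv^\circ .
\]
Since $R_i\le R_1+R_2\le\bar C$, concavity gives
\begin{align*}
I_i(\pv')-R_i&\ge-(1-\delta)\Delta+\delta d=0,\\
I_0(\pv')-R_1-R_2&\ge(1-\delta)\Delta/\eps-\delta d/\eps=0 .
\end{align*}
Hence (\ref{region}) holds for the policy $\pv'$. Since $\RR$ is closed, $\CC\subseteq\RR$.
\end{Proof}

Condition (\ref{cond}) can be replaced by a comparison of the gains that does not involve the fading law.

\begin{corollary}\label{c:five}
If, almost surely,
\begin{equation}\label{five}
\min\{s_{12}\pb_1,\ s_{21}\pb_2\}\ge5\,(s_{10}\pb_1+s_{20}\pb_2),
\end{equation}
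then $\CC=\RB=\RR$.
\end{corollary}

\begin{Proof}
We may take $\kappa=5$, so that $\eps=5/4$. Let $w=s_{10}\pb_1+s_{20}\pb_2$. By the Cauchy--Schwarz inequality, every policy satisfies $Q\le w(p_1/\pb_1+p_2/\pb_2)$. We may therefore take $\bar C=E[\Cf(2wu)]$, where $u(\hv)\ge0$ is the waterfilling solution that maximizes this expression subject to $E[u]\le1$.

Let $\pv^\circ$ have $p_{ij}=u\pb_i$ and $p_{U_i}=0$. Then $I_0(\pv^\circ)=E[\Cf(wu)]$ and $I_i(\pv^\circ)\ge E[\Cf(5wu)]$. For $x\ge0$, the function $y\mapsto\Cf(e^yx)$ is convex, and $5^4>2^9$. Hence
\[
\tfrac49\Cf(5x)+\tfrac59\Cf(x)\ge\Cf(5^{4/9}x)\ge\Cf(2x).
\]
Setting $x=wu$ and taking expectations gives (\ref{cond}).
\end{Proof}

Under either condition, the concave program solved in \cite{KU} yields the boundary of the capacity region. No use of quantization, analog forwarding or interaction can improve on it.

So far, the cooperation links have had to be better than the direct links in every state, which excludes Rayleigh fading between the users. Power control removes this restriction, because an optimal policy sends no fresh information while the cooperation link is in a deep fade. To make this precise, write
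\[
s_{12}=g\,\xi_{12},\qquad s_{21}=g\,\xi_{21},
\]
where the law of $(s_{10},s_{20},\xi_{12},\xi_{21})$ and the power constraints are fixed, and $g$ is the path gain between the users.

\begin{proposition}\label{p:fade}
\begin{enumerate}
\item Suppose that $s_{10}$ and $s_{20}$ are bounded above and bounded away from zero. Then, whatever the law of $(\xi_{12},\xi_{21})$, there is a finite $g_0$ such that $\CC=\RB=\RR$ for all $g\ge g_0$.
\item Suppose that $s_{10},s_{20},\xi_{12},\xi_{21}$ are independent and exponential, so that all four links are Rayleigh. Then, as $g\to\infty$, uniformly over $\mu_1,\mu_2\in[0,1]$,
\[
\max_{\CC}\,(\mu_1R_1+\mu_2R_2)\le\max_{\RR}\,(\mu_1R_1+\mu_2R_2)+O(g^{-3}).
\]
\end{enumerate}
\end{proposition}

\begin{Proof}
We use Proposition~\ref{p:outer} with $\kappa=2$ and $\eps=8$. By scaling, assume that $\max\{\mu_1,\mu_2\}=1$. Let $\Gamma=\max_\RR(\mu_1R_1+\mu_2R_2)$, and let $C^*$ be the supremum of $I_0$ over all policies. Then $0<C^*<\infty$, $\Gamma\le C^*$, and $C^*$ does not depend on $g$. Below, $c,c_1,c_2,\dots$ are positive constants that do not depend on $g$ or $\muv$, and $g$ is larger than such a constant.

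{\em Step 1: Lagrange multipliers.} The number $\Gamma$ is the value of a concave program in $(R_1,R_2,\pv)$, with the three constraints (\ref{region}) and the two power constraints. All five hold strictly at $R_1=R_2=0$, $\pv=(\pb_1/2,0,\pb_2/2,0)$. By Lagrange duality \cite[Sec.~8.6]{Luenberger}, there are $\theta_0,\theta_1,\theta_2,\lambda_1,\lambda_2\ge0$ such that $\mu_i\le\theta_0+\theta_i$ and, for every allocation $\pv$,
\begin{equation}\label{dual}
\sum_{l=0}^2\theta_lI_l(\pv)+\sum_{i=1}^2\lambda_i\big(\pb_i-E[p_i]\big)\le\Gamma .
\end{equation}
In particular, $\Gamma\le(\theta_0+\theta_1+\theta_2)C^*$.

Choose $c$ so that $E[\Cf(c\,\xi_{ij}\pb_i)]\ge C^*+1$ for both users. Take a policy $\pv^*$ with $I_0(\pv^*)\ge C^*-1/g$, and put
\[
\pv^\circ=(1-c/g)\,\pv^*+(c/g)(\pb_1,0,\pb_2,0).
\]
Then $I_i(\pv^\circ)\ge C^*+1$, and by concavity $I_0(\pv^\circ)\ge C^*-(cC^*+1)/g$. Inserting $\pv^\circ$ in (\ref{dual}) gives
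\[
\theta_1+\theta_2\le\theta_0(cC^*+1)/g,\qquad \theta_0I_0(\pv^\circ)\le C^* .
\]
Since $\theta_0+\theta_1+\theta_2\ge1$, we obtain
\begin{equation}\label{theta}
\tfrac12\le\theta_0\le2,\qquad \theta_i\le c_1/g,\qquad \eps\theta_i\le\theta_0 .
\end{equation}
Inserting $\pv=0$ in (\ref{dual}) gives $\lambda_i\le C^*/\pb_i$. Next, choose a constant $c_2$ with $E[\Cf(c_2s_{i0})]\ge2C^*+2$ for both users. Inserting the allocation whose only nonzero entry is $p_{U_i}=c_2$ gives $\lambda_i\ge1/c_2$.

{\em Step 2: removing power from the faded states.} Let $(R_1,R_2)$ and the policy $\pv$ satisfy (\ref{outer}). Since $\mu_i\le\theta_0+\theta_i$ and $\eps\theta_i\le\theta_0$,
\begin{equation}\label{weighted}
\mu_1R_1+\mu_2R_2\le\theta_0I_0(\pv)+\theta_1\tilde I_1(\pv)+\theta_2\tilde I_2(\pv).
\end{equation}
Let $\chi_i$ be the indicator of the event $s_{ij}<2s_{i0}$. In each state, put
\[
f_i=\chi_ip_{ij},\qquad x=s_{10}f_1+s_{20}f_2,\qquad
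\beta=\Big(\frac{s_{10}}{\lambda_1}+\frac{s_{20}}{\lambda_2}\Big)^{-1},\qquad
u_i=\frac{x\beta^2s_{i0}}{\lambda_i^2}.
\]
Then $(\sqrt{s_{10}u_1}+\sqrt{s_{20}u_2})^2=x$ and $\lambda_1u_1+\lambda_2u_2=\beta x\le\lambda_1f_1+\lambda_2f_2$. Form an allocation $\pv'$ by subtracting $f_i$ from $p_{ij}$ and adding $u_i$ to $p_{U_i}$. The squared term in (\ref{Q}) is superadditive in $(p_{U_1},p_{U_2})$, so $I_0(\pv')\ge I_0(\pv)$. Also,
\[
\tilde I_i(\pv)=I_i(\pv')+E[\Cf(2s_{i0}f_i)],\qquad
\sum_i\lambda_ip_i'=\sum_i\lambda_ip_i-\sum_i\nu_if_i,
\]
where
\[
\nu_i=\lambda_i-\beta s_{i0}=\frac{\lambda_i^2s_{j0}}{\lambda_js_{i0}+\lambda_is_{j0}}.
\]
Up to a constant factor, $\nu_i$ is the waterfilling cutoff found in \cite[Sec.~4.1]{KU}. Apply (\ref{dual}) to $\pv'$ and substitute into (\ref{weighted}):
\begin{align}
\mu_1R_1+\mu_2R_2-\Gamma&\le\sum_iE\big[\theta_i\Cf(2s_{i0}f_i)-\nu_if_i\big]\nonumber\\
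&\le\sum_i\frac{\theta_i}{2}E\Big[\chi_i\log^+\frac{\theta_is_{i0}}{\nu_i}\Big].\label{gap}
\end{align}
The second line follows by maximizing over $f_i\ge0$ in each state. The right side does not depend on $\pv$, so (\ref{gap}) holds throughout $\CC$. By (\ref{theta}) and the bounds on $\lambda_i$,
\begin{equation}\label{ratio}
\frac{\theta_is_{i0}}{\nu_i}\le\frac{c_3}{g}\Big(s_{i0}+\frac{s_{i0}^2}{s_{j0}}\Big).
\end{equation}

{\em Step 3: the two cases.} In case 1, the right side of (\ref{ratio}) is at most one for large $g$, so the right side of (\ref{gap}) vanishes for every $\muv$. Since $\RR$ is closed, convex and closed under decreasing the rates, it follows that $\CC\subseteq\RR$.

In case 2, condition on $s_{i0}$. The factors $\chi_i$ and $\log^+(\theta_is_{i0}/\nu_i)$ are then independent, and the first has mean at most $c_4s_{i0}/g$. For $y,z\ge0$, we have
\[
\log^+(y+z/s_{j0})\le2y+\log^+(2z/s_{j0}).
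\]
The last term has mean at most $c_5z$, because $s_{j0}$ has a bounded density and $\int_0^{2z}\log(2z/s)\,ds=2z$. By (\ref{ratio}), the second factor therefore has mean at most $c_6(s_{i0}+s_{i0}^2)/g$. Since $\theta_i\le c_1/g$ and $s_{i0}$ has a finite third moment, the right side of (\ref{gap}) is $O(g^{-3})$.
\end{Proof}

\subsection{The Channel without Fading}

When the gains are constant, the reallocation can be carried out exactly. This gives a better threshold, and we can also show that a threshold of this form is needed. Let
\[
A_i=s_{i0}\pb_i>0,\qquad B_i=s_{ij}\pb_i>0
\]
be the SNRs of the direct and cooperation links of user $i$.

\begin{proposition}\label{p:static}
\begin{enumerate}
\item Suppose that $\kappa=\min\{B_1/A_1,B_2/A_2\}>1$ and
\begin{equation}\label{sharp}
(B_i-A_1)(B_i-A_2)\ge\Big(\frac{\kappa+1}{\kappa-1}\Big)^4A_1A_2,\qquad i=1,2.
\end{equation}
This holds, in particular, if $\min\{B_1,B_2\}\ge4\max\{A_1,A_2\}$. Then $\CC$ is the set of non-negative pairs that satisfy, for some $\rho_1,\rho_2\in[0,1]$,
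\begin{align}
R_1&\le\Cf\big(B_1(1-\rho_1^2)\big),\qquad R_2\le\Cf\big(B_2(1-\rho_2^2)\big),\nonumber\\
R_1+R_2&\le\Cf\big(A_1+A_2+2\rho_1\rho_2\sqrt{A_1A_2}\big).\label{staticregion}
\end{align}
\item If $\min\{B_1,B_2\}<A_1+A_2$, then $\CC$ is strictly larger than $\RB$.
\end{enumerate}
\end{proposition}

\begin{Proof}
1. If $\min_iB_i\ge4\max_iA_i$, then $\kappa\ge4$, and the left side of (\ref{sharp}) is at least $9A_1A_2>(5/3)^4A_1A_2$. So (\ref{sharp}) holds in this case.

Now assume (\ref{sharp}), and put $m=\sqrt{A_1A_2}$. Since $1+\eps=(\kappa+1)^2/(\kappa-1)^2$, this condition reads
\begin{equation}\label{sharp2}
B_i(B_i-A_1-A_2)\ge(\eps^2+2\eps)m^2 .
\end{equation}
Unused power can be added to $p_{U_i}$ without loss, so we may write $p_{U_i}=\rho_i^2\pb_i$ and $p_{ij}=(1-\rho_i^2)\pb_i$. The set (\ref{staticregion}) is then $\RR$. Let $(R_1,R_2)$ satisfy (\ref{outer}). Put $D=1+A_1+A_2+2m\rho_1\rho_2$ and
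\[
\Phi(\rho_1,\rho_2)=\tfrac12\log D-\frac1\eps\sum_i\Big(R_i-\Cf\big(B_i(1-\rho_i^2)\big)\Big)^+ .
\]
Let $(\rho_1,\rho_2)$ maximize $\Phi$ on $[0,1]^2$, so that $R_1+R_2\le\Phi\le\frac12\log D$. It suffices to show that both penalty terms vanish at this point.

Suppose that $R_1>\Cf(B_1(1-\rho_1^2))$. Then $1+B_1(1-\rho_1^2)<D$. Hence the decreasing function
\[
\rho\mapsto B_1(1-\rho^2)-2m\rho-A_1-A_2
\]
is negative at $\rho_1$. By (\ref{sharp2}), it is non-negative at $\eps m/B_1$. Thus $\rho_1>\eps m/B_1$, and
\[
\frac{\partial\Phi}{\partial\rho_1}=\frac{m\rho_2}{D}-\frac{B_1\rho_1}{\eps\,(1+B_1(1-\rho_1^2))}\le\frac{m-B_1\rho_1/\eps}{D}<0 .
\]
Decreasing $\rho_1$ would increase $\Phi$, which is a contradiction. The same argument applies to user 2.

2. Suppose that $B_1<A_1+A_2$, and put $R^\circ=\Cf(\max\{A_1,B_1\})$. Replacing both gains in (\ref{bm1}) by the larger one shows that $R_1\le R^\circ$ throughout $\RB$. Let
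\[
\eta=\min\{\Cf(A_2),\ \Cf(A_1+A_2)-R^\circ\}>0 .
\]
The pair $(R^\circ,\eta)$ belongs to $\RB$. To see this from (\ref{bm1})--(\ref{bm3}), take $p_{20}=\pb_2$, together with $p_{12}=\pb_1$ if $B_1\ge A_1$, and $p_{10}=\pb_1$ otherwise.

We use this slack to forward a quantized observation, as in \cite{CE}. In a first fraction $\delta$ of the time, user 1 sends a Gaussian codeword. User 2 stays silent and quantizes each sample of $Y_2$ to one of $J$ levels, obtaining $\hat Y_2$. As the quantizer is refined, $I(X_1;Y_0,\hat Y_2)$ tends to $\Cf(A_1+B_1)>R^\circ$. Fix a quantizer for which it exceeds $R^\circ$, and choose $\delta>0$ with $\delta\log J<(1-\delta)\eta$.

In the remaining time, the users operate near $(R^\circ,\eta)$. User 1 sends an independent message, and user 2 sends the index of its quantized sequence, made uniform by a shared random shift. The receiver recovers this index, and then decodes the first codeword. The rate of user 1 approaches $\delta I(X_1;Y_0,\hat Y_2)+(1-\delta)R^\circ>R^\circ$.
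\end{Proof}

The two parts locate the threshold for the optimality of block Markov coding within a factor of four, for all gains and powers. For symmetric users, with $A_i=A$ and $B_i=\kappa A$, condition (\ref{sharp}) becomes $(\kappa-1)^3\ge(\kappa+1)^2$. The scheme then achieves the whole capacity region for $\kappa\ge3.88$, or 5.9~dB, and fails to do so for $\kappa<2$, or 3~dB. Neither figure depends on $A$.

\section{Numerical Examples}

Consider fixed gains with $A_1=A_2=1$ and $B_1=B_2=4$, so that Proposition~\ref{p:static} applies. The largest individual rate is one bit, attained at $(\rho_1,\rho_2)=(\frac12,1)$. At the sum rate point, $x=1-\rho_i^2$ solves $(1+4x)^2=5-2x$, and the sum capacity is $\log_2\big((\sqrt{89}-1)/4\big)$ bits. The table compares these values with earlier bounds, in bits per real channel use.

\begin{center}
\begin{tabular}{lcc}
\hline
 & largest $R_1$ & largest $R_1+R_2$\\
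\hline
No cooperation & 0.500 & 0.792\\
Capacity (Proposition~\ref{p:static}) & 1.000 & 1.076\\
Dependence balance bound \cite{TU} & 1.035 & 1.092\\
Cut-set bound & 1.035 & 1.124\\
Full cooperation & 1.161 & 1.161\\
\hline
\end{tabular}
\end{center}

As a fading example, take unit powers and the direct gains $\{0.025,0.050,\dots,0.25\}$ used in \cite{KU}. Corollary~\ref{c:five} gives the capacity region whenever the cooperation gains are at least $2.5$. Proposition~\ref{p:fade} gives it for Rayleigh cooperation links of sufficiently large mean. The cooperation gains between $0.26$ and $0.35$ that were simulated in \cite{KU} are too small for our conditions.

\section{Conclusions}

We have determined the capacity region of the two user cooperative Gaussian MAC over strong cooperation links, both for fixed gains and for fading with power control. It is achieved by block Markov superposition coding in which each user decodes the whole message of its partner. The reason is that any rate beyond that of a cooperation link requires noise to be forwarded to the receiver, and this costs more sum rate than a reallocation of power does. For fixed gains, the strength we require is within a factor of four of what is necessary. The capacity region for weaker cooperation links remains open. So does the exact region when all four links are Rayleigh, where we have bounded the gap by $O(g^{-3})$.

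\end{document}
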